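# A short proof of the Shen–Yin–Zhao theorem on second Chern classes on K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Yin and Zhao proved that the second Chern class of any object $E$ in the derived category of a K3 surface lies in step $\frac12\dim\operatorname{Ext}^1(E,E)$ of O'Grady's filtration. We give a short proof that uses no stability and assumes no earlier case of the theorem. An elementary monodromy lemma replaces Voisin's theorem on orbits under rational equivalence, and syzygies replace the case-by-case reduction to simple bundles.

## 1. Introduction

Let $X$ be a smooth projective complex K3 surface. We use two basic facts.

**(A)** (Bogomolov–Mumford; see [MM, Appendix].) There is an effective ample divisor $C\subset X$ whose components are all rational curves.

**(B)** (Beauville–Voisin [BV, Theorem 1].) All points on rational curves in $X$ have the same class $o_X\in \mathrm{CH}_0(X)$. The product of any two divisor classes lies in $\mathbb Z\,o_X$.

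O'Grady [OG] introduced the increasing filtration
$$S_d(X)=\{[p_1]+\dots+[p_d]+n\,o_X \;:\; p_i\in X,\ n\in\mathbb Z\}\subset \mathrm{CH}_0(X).$$
For $E\in D^b(X)$, put $d(E)=\frac12\dim\operatorname{Ext}^1(E,E)$. This is an integer by Serre duality and Riemann–Roch.

**Theorem** ([SYZ, Theorem 0.1]). *For every $E\in D^b(X)$, we have $c_2(E)\in S_{d(E)}(X)$.*

### Previous work

Huybrechts [H] proved the statement for spherical objects, and O'Grady [OG] for stable sheaves. Both needed restrictions on the Picard group or the Mukai vector. Voisin [V] proved it for all simple vector bundles, and Shen, Yin and Zhao [SYZ] deduced the general case.

The simplest complete proof I know in the literature combines these last two papers. It has three parts.

1. Voisin's orbit theorem [V, Theorem 2.1] says that a $(k-d)$-dimensional family of rationally equivalent effective cycles of degree $k$ has its class in $S_d(X)$. The proof is an induction with several cases. It needs the density of constant cycle curves, which is deduced from a covering family of elliptic curves and Roitman's torsion theorem.
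2. Degeneracy loci of sections of a simple bundle give such a family [V, §3].
3. The reduction in [SYZ, §1] treats in turn slope-stable sheaves, their iterated extensions, semistable bundles, torsion-free sheaves, torsion sheaves, all sheaves, and complexes. It uses Harder–Narasimhan filtrations and a generalized Mukai lemma. It also uses O'Grady's results on cycles supported on curves and on multiples of cycles.

Chen, Li, Zhang and Zhang [CLZZ] extend the theorem to twisted K3 surfaces, using Voisin's orbit theorem together with the geometry of moduli spaces. Mongardi, Pacienza and Pertusi [MPP] adapt the strategy of [V] and [SYZ] to abelian surfaces.

### What is new

The statement is unchanged, and the contribution is the proof. It makes three simplifications.

* **The orbit theorem is not needed.** Monodromy permutes the points of a general degeneracy locus transitively. This lets us move enough of them onto the single curve $C$ (Lemma 1). The lemma rests on linear algebra and involves neither rational equivalence nor the symplectic form.
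* **The bundle need not be simple.** The term $\dim\operatorname{End}(F)$ enters Voisin's dimension count twice, and the two contributions cancel (Proposition 2).
* **All sheaves reduce to bundles in the same way.** Taking a syzygy preserves $d$ and changes the sign of $c_2$ modulo $o_X$ (Lemma 3). Taking two or three syzygies gives a bundle with either sign, so we do not even need O'Grady's equality $-S_d(X)=S_d(X)$.

Several ideas are borrowed, and the arguments for them are given below. The degeneracy loci and the method of bounding the fibres in §4 are Voisin's. For $d=0$, she also moves points directly onto one ample curve, using Mumford's theorem on 2-forms [V, §2]. The syzygy construction is Mukai's reflection [M, §2]. The passage to cohomology sheaves uses the argument of Bridgeland and Maciocia [BM, Lemma 2.9]. The linear algebra in Lemma 1 is related to Rado's theorem on independent transversals [R], which we do not use.

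Apart from (A) and (B), which already underlie the definition of the filtration, we use only textbook algebraic geometry. Chow groups have integer coefficients throughout.

## 2. Notation

Write $\bar c(E)$ for the image of $c_2(E)$ in $\mathrm{CH}_0(X)/\mathbb Z o_X$, and $\bar S_d$ for the image of $S_d(X)$. Thus $\bar S_d$ is the set of sums of at most $d$ points, and
$$\bar S_a+\bar S_b\subset\bar S_{a+b}.$$
We must prove that $\bar c(E)\in\bar S_{d(E)}$.

By the Whitney formula and (B), $\bar c$ is a homomorphism on the Grothendieck group of $X$. Tensoring with a line bundle changes $c_2$ by an integral combination of products of divisors. It therefore changes neither $\bar c(E)$ nor $d(E)$.

## 3. Moving points onto an ample curve

The next lemma uses only that $X$ is projective and $X\setminus C$ is affine.

**Lemma 1.** *Let $T$ be an irreducible variety. Let $x_1,\dots,x_k:T\to X\setminus C$ be distinct morphisms that are permuted transitively by a group of automorphisms of $T$. Suppose that the image of $(x_1,\dots,x_k):T\to X^k$ has dimension at least $m$, where $1\le m\le k$.*

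*Then there are a smooth irreducible projective curve $B$, a rational map $B\dashrightarrow T$, and a point $b\in B$ such that the induced morphisms $x_i:B\to X$ satisfy $x_i(b)\in C$ for at least $m$ indices $i$.*

**Proof.** Embed $X\setminus C$ in $\mathbb A^N$. To each tuple $\ell=(\ell_1,\dots,\ell_k)$ of linear forms on $\mathbb A^N$, attach the 1-forms
$$\omega_i=\mathrm d(\ell_i\circ x_i)$$
on $T$. All spans and ranks below are over the function field $\mathbb C(T)$. Let $\rho$ be the maximal rank of $(\omega_1,\dots,\omega_k)$ as $\ell$ varies.

We claim that $\rho\ge m$. This is clear if $\rho=k$, so assume $\rho<k$. Let $O_j$ be the set of tuples $\ell$ for which $(\omega_i)_{i\ne j}$ has rank $\rho$. It is Zariski open in $\mathbb C^{Nk}$. Since $\rho<k$, some $O_j$ is nonempty. Pullback by an automorphism of $T$ preserves rank, so by transitivity every $O_j$ is nonempty.

Choose $\ell\in\bigcap_jO_j$, and let $\Lambda$ be the span of the $\omega_i$. For each $j$, the space $\Lambda$ is already spanned by the $\omega_i$ with $i\neq j$. Hence it contains $\mathrm d(\lambda\circ x_j)$ for every linear form $\lambda$, since otherwise replacing $\ell_j$ by $\lambda$ would give rank $\rho+1$. So $\Lambda$ contains the differentials of all coordinates of the map $(x_1,\dots,x_k)$. Their rank is the dimension of the image of that map. This proves the claim.

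After renumbering, we can therefore choose $\ell$ so that
$$(\ell_1\circ x_1,\dots,\ell_m\circ x_m):T\to\mathbb A^m$$
is dominant. Its image contains a dense open set. Choose a line $\{(a_1+s,\dots,a_m+s):s\in\mathbb C\}$ meeting that open set, and an irreducible curve in $T$ dominating the line.

Let $B$ be the smooth projective model of this curve, and let $b\in B$ be a pole of the nonconstant function $s$. For $i\le m$, the function $\ell_i\circ x_i=a_i+s$ has a pole at $b$. Since $\ell_i$ is regular on $X\setminus C$, we get $x_i(b)\in C$. ∎

## 4. Vector bundles

**Proposition 2.** *Every vector bundle $F$ on $X$ satisfies $\bar c(F)\in\bar S_{d(F)}$.*

**Proof.** Put $r=\operatorname{rk}F$, $d=d(F)$ and $h=\dim\operatorname{End}(F)$. We may assume $r\ge2$, since otherwise $c_2(F)=0$. After tensoring with a high power of an ample line bundle, we may assume that $F$ is globally generated, that $H^1(F)=H^2(F)=0$, and that
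$$k:=\deg c_2(F)>d.$$
Put $V=H^0(F)$ and $L=\det F$. Since $F$ is not trivial, $\dim V>r$. Let $G$ be the Grassmannian of $(r-1)$-dimensional subspaces $W\subset V$.

*Step 1: degeneracy loci.* Let
$$\Gamma=\{(W,x)\in G\times X:\ W\to F|_x\text{ is not injective}\},$$
with the scheme structure given by maximal minors. Since $F$ is globally generated, $\Gamma\to X$ is a locally trivial fibration. Its fibre over $x$ is the Schubert variety of those $W$ that meet $\ker(V\to F|_x)$ nontrivially. This variety is irreducible of codimension 2 in $G$. It is smooth on the dense open set where $W\to F|_x$ has rank $r-2$. In particular, **$\Gamma$ is irreducible**, and $\dim\Gamma=\dim G$.

The locus of rank less than $r-2$ and the preimage of $C$ are proper closed subsets of $\Gamma$, so they do not dominate $G$. By generic smoothness, there is a dense open set $U\subset G$ such that $\Gamma_U\to U$ is finite étale and $\Gamma_U$ avoids both subsets. For $W\in U$, the fibre $Z_W$ is then a finite reduced subscheme of $X\setminus C$.

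Near a point of $Z_W$, the map $W\otimes\mathcal O_X\to F$ is, in suitable bases, the direct sum of an identity matrix and a column $(u,v)^{\mathsf t}$. The functions $u,v$ define the reduced point, so they are local parameters. The cokernel is thus locally isomorphic to the ideal sheaf $I_{Z_W}$, and we obtain an exact sequence
$$0\to W\otimes\mathcal O_X\to F\to I_{Z_W}\otimes L\to0. \tag{1}$$
Hence $c_2(F)=[Z_W]$ in $\mathrm{CH}_0(X)$, and $\Gamma_U\to U$ has degree $k$.

*Step 2: the loci $Z_W$ move in at least $k-d$ dimensions.* Riemann–Roch and Serre duality give
$$\dim V=2r+\tfrac12L^2-k,\qquad 2h-2d=\chi(F,F)=2r^2+(r-1)L^2-2rk.$$
Therefore
$$\dim G=(r-1)\left(r+1+\tfrac12L^2-k\right)=(k-d)+(h-1). \tag{2}$$

Fix $W_0\in U$, and put $Q=I_{Z_{W_0}}\otimes L$. We have $\operatorname{Ext}^1(F,\mathcal O_X)=H^1(F)^*=0$. By (1), the map $\operatorname{End}(F)\to\operatorname{Hom}(F,Q)$ is therefore surjective, so $\dim\operatorname{Hom}(F,Q)\le h$.

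Again by (1), every $W\in U$ with $Z_W=Z_{W_0}$ is the kernel of $H^0(q):V\to H^0(Q)$ for some nonzero $q:F\to Q$. The assignment $[q]\mapsto\ker H^0(q)$ is a morphism to $G$ from the locally closed subset of $\mathbb P\operatorname{Hom}(F,Q)$ where this kernel has dimension $r-1$. Hence
$$\dim\{W\in U: Z_W=Z_{W_0}\}\le h-1. \tag{3}$$

*Step 3: specialization.* Let $T\to U$ be the Galois closure of the connected étale cover $\Gamma_U\to U$. Then $T$ is irreducible, and the Galois group permutes the $k$ morphisms $T\to\Gamma_U$ over $U$ transitively. Projecting to $X$ gives morphisms
$$x_1,\dots,x_k:T\to X\setminus C$$
such that $Z_W=\{x_1(t),\dots,x_k(t)\}$ whenever $t$ lies over $W$. By (2) and (3), the image of $T$ in $X^k$ has dimension at least $k-d$.

Apply Lemma 1 with $m=k-d$ to obtain $B$ and $b$. Let $B^\circ\subset B$ be a dense open set on which $B\dashrightarrow T$ is defined. The homomorphism
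$$\textstyle\sum_i (x_i)_*:\mathrm{CH}_0(B)\to\mathrm{CH}_0(X)$$
sends every point of $B^\circ$ to $c_2(F)$. The point $b$ is linearly equivalent to a divisor of degree one supported in $B^\circ$. It follows that
$$c_2(F)=[x_1(b)]+\dots+[x_k(b)].$$
At least $k-d$ of these points lie on $C$, and so have class $o_X$. Thus $\bar c(F)\in\bar S_d$. ∎

## 5. Sheaves and complexes

**Lemma 3.** *Let $F$ be a globally generated coherent sheaf on $X$ with $H^1(F)=0$. Put $P=H^0(F)\otimes\mathcal O_X$, and define $K$ by the evaluation sequence*
$$0\to K\xrightarrow{\ \iota\ }P\xrightarrow{\ \pi\ }F\to0 .$$
*Then $\bar c(K)=-\bar c(F)$ and $d(K)=d(F)$.*

**Proof.** The first equality follows from the additivity of $\bar c$.

Since $H^0(\pi)$ is bijective and $H^1(\mathcal O_X)=0$, we have $H^1(K)=0$. Together with $H^1(F)=0$ and Serre duality, this gives
$$\operatorname{Ext}^1(P,F)=\operatorname{Ext}^1(P,K)=\operatorname{Ext}^1(F,P)=\operatorname{Ext}^1(K,P)=0.$$
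Consequently $\operatorname{End}(P)$ surjects onto both $\operatorname{Hom}(P,F)$ and $\operatorname{Hom}(K,P)$, and we have exact sequences
$$\operatorname{Hom}(P,F)\to\operatorname{Hom}(K,F)\to\operatorname{Ext}^1(F,F)\to0,$$
$$\operatorname{Hom}(K,P)\to\operatorname{Hom}(K,F)\to\operatorname{Ext}^1(K,K)\to0.$$
So $\operatorname{Ext}^1(F,F)$ and $\operatorname{Ext}^1(K,K)$ are both isomorphic to the cokernel of the map
$$\operatorname{End}(P)\to\operatorname{Hom}(K,F),\qquad\varphi\mapsto\pi\varphi\iota.\qquad∎$$

**Proof of the Theorem.** Let $F$ be any coherent sheaf, and put $F_0=F$. Given $F_n$, twist it by a line bundle so that Lemma 3 applies, and let $F_{n+1}$ be the resulting kernel. Then
$$\bar c(F_n)=(-1)^n\bar c(F),\qquad d(F_n)=d(F).$$
Each stalk of $F_n$ is an $n$-th syzygy module over a regular local ring of dimension at most two. Hence $F_2$ and $F_3$ are vector bundles. Applying Proposition 2 to both gives
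$$\pm\,\bar c(F)\in\bar S_{d(F)}. \tag{4}$$

Now let $E\in D^b(X)$, with cohomology sheaves $\mathcal H^i$. The truncation filtration of $E$ gives the standard spectral sequence
$$E_2^{p,q}=\bigoplus_i\operatorname{Ext}^p(\mathcal H^i,\mathcal H^{i+q})\ \Longrightarrow\ \operatorname{Ext}^{p+q}(E,E).$$
Since $X$ is a smooth projective surface, only the columns $p=0,1,2$ can be nonzero. No nonzero differential therefore enters or leaves the column $p=1$. So $E_2^{1,0}$ is a subquotient of $\operatorname{Ext}^1(E,E)$, and
$$\sum_i d(\mathcal H^i)\le d(E).$$
By additivity and (4),
$$\bar c(E)=\sum_i(-1)^i\,\bar c(\mathcal H^i)\ \in\ \sum_i\bar S_{d(\mathcal H^i)}\ \subset\ \bar S_{d(E)}.$$
That is, $c_2(E)\in S_{d(E)}(X)$. ∎
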